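\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\zd}{\ZZ^d}
\newcommand{\sd}{\mathbb{S}^d}
\newcommand{\rd}{R_d}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\G}{\Gamma}
\newcommand{\OG}{\Omega_{\G}}
\newcommand{\PG}{\mathsf{P}_{\G}}
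\newcommand{\FG}{\mathsf{Fix}_{\G}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Auxiliary polynomials and periodic points]
{Auxiliary Polynomials and Periodic Points\\ of Atoral Algebraic
$\ZZ^d$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lind, Schmidt, and Verbitskiy showed that the periodic components of a
cyclic algebraic $\zd$-action grow at a rate equal to its entropy,
provided that the variety of the defining ideal meets the unit
$d$-torus in dimension at most $d-2$. We give a short elementary proof.
The pigeonhole principle supplies an auxiliary polynomial of small
Mahler measure, and a comparison of lattice indices turns it into a
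lower bound for the number of components. Neither homoclinic points nor
results about torsion points on varieties are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An ideal $\fa$ in the ring $\rd=\ZZ[u_1^{\pm1},\dots,u_d^{\pm1}]$
determines a \emph{cyclic algebraic $\zd$-action} $\alpha_\fa$. This is
the shift action on the compact group
\[
 X_\fa=\Bigl\{x\in(\RR/\ZZ)^{\zd}:
 \textstyle\sum_\bm h_\bm x_{\bm+\bn}=0
 \text{ for all $\bn\in\zd$ and all $\sum_\bm h_\bm\bu^\bm\in\fa$}\Bigr\},
\]
whose dual group is $\rd/\fa$.

Let $\sd\subset\CC^d$ be the unit torus, with Haar probability measure
$\lambda$, and let $\m(f)=\int\log|f|\,d\lambda$ be the logarithmic
Mahler measure of a nonzero $f\in\rd$. By the work of Lind, Schmidt, and
Ward \cite[\S\S3--4]{LSW}, the entropy of $\alpha_\fa$ for $\fa\ne0$ is
\begin{equation}\label{eq:entropy}
 \h(\alpha_\fa)=\m(f),\qquad\text{where $f=\gcd(\fa)$.}
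\end{equation}
(They show that $\h(\alpha_{(f)})=\m(f)$, that nonprincipal prime ideals
give entropy zero, and that entropy adds along filtrations. If
$\fa=f\fc$, then $(f)/\fa\cong\rd/\fc$ has a finite filtration by
modules $\rd/\mathfrak p$ with $\mathfrak p$ prime and nonprincipal,
whence \eqref{eq:entropy}.)

For a subgroup $\G\subset\zd$ of finite index, write $\<\G\>$ for the
least sup-norm of a nonzero element of $\G$. The points of $X_\fa$ fixed
by $\G$ form a closed subgroup $\FG(\alpha_\fa)$, and we let $\PG(\fa)$
be its number of connected components. Schmidt \cite[Thm.~21.1]{DSAO}
proved that for every nonzero ideal
\begin{equation}\label{eq:upper}
 \limsup_{\<\G\>\to\infty}\frac{1}{|\zd/\G|}\log\PG(\fa)\le\h(\alpha_\fa).
\end{equation}
He proved equality as well, but we use only this easy inequality, whose
proof is recalled in Remark~\ref{rem:upper}.

The hard question is whether the limit exists. Its difficulty depends on
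the \emph{unitary variety} $\U(\fa)$, the set of common zeros of $\fa$
in $\sd$. This is a real algebraic set, hence a finite union of smooth
manifolds, and $\dim\U(\fa)$ is the largest of their dimensions (or
$-\infty$ if there are none). The limit exists if $\U(\fa)$ is empty,
which is the expansive case \cite{LSW,DSAO}, and also if $\U(\fa)$ is
finite \cite{LSV1}. Our purpose is to give a simple proof of the
following more general result of Lind, Schmidt, and Verbitskiy.

\begin{theorem}[{\cite[Thm.~1.3]{LSV2}}]\label{th:main}
Suppose that $d\ge2$ and that the ideal $\fa\subset\rd$ satisfies
$\dim\U(\fa)\le d-2$. Then
\[
 \lim_{\<\G\>\to\infty}\frac{1}{|\zd/\G|}\log\PG(\fa)=\h(\alpha_\fa).
\]
\end{theorem}

The proof in \cite{LSV2} first reduces to a principal prime ideal. It
constructs summable homoclinic points by means of {\L}ojasiewicz's
inequality, and uses them to shadow arbitrary points by periodic ones.
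Since these periodic points could crowd into few components, it then
bounds the size of a component using Mann's theorem on linear relations
between roots of unity. Dimitrov and Habegger \cite{DH} later gave a
diophantine proof, with an error term, of the companion statement that
the averages of $\log|f|$ over finite subgroups of $\sd$ tend to
$\m(f)$. Their much longer argument uses root separation, the geometry
of numbers, and theorems of Lawton and of Bombieri, Masser, and Zannier.
For $\G=n\zd$, Dimitrov \cite{D} removed the hypothesis on $\U(\fa)$.

The proof given here treats all ideals at once, and has three steps. The
hypothesis yields a polynomial $g$, coprime to $f=\gcd(\fa)$, with $g/f$
bounded on $\sd$ (Section~\ref{sec:atoral}). Since $f=g=0$ has
codimension two, the pigeonhole principle yields a polynomial $F$ that
vanishes there to order $k$ and has $\m(F)=O(\log k)$
(Section~\ref{sec:aux}). Finally, comparing indices of sublattices shows
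that $\PG(\fa)^k$ is essentially at least the product of the values of
$|f^k/F|$ at the characters of $\zd/\G$ (Section~\ref{sec:main}). Here
lies the gain: $|f|$ may be extremely small at a root of unity, but
$|f^k/F|$ is bounded below, so ordinary equidistribution estimates the
product. Apart from textbook facts, we assume only \eqref{eq:entropy}
and \eqref{eq:upper}.

Several of the ideas are borrowed. The division into cases in
Lemma~\ref{lem:irreducible} comes from \cite[Prop.~2.2]{LSV2}, which in
turn follows \cite{AMS}, and the estimate used there is Glaeser's
inequality \cite{G}. The pigeonhole argument is Siegel's lemma in the
form used by Bloch and P\'olya \cite{BP}. Auxiliary polynomials are a
familiar tool for the equidistribution of small points \cite{CT} and, in
codimension two, for bounding greatest common divisors \cite{GP}. The
closest precedent is Dimitrov's construction \cite[Prop.~3.1]{D} of a
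polynomial with small coefficients in a high power of an ideal, which he
combines with the product formula. Working in codimension one, he needs
many copies of the variables, and also the Laurent--Sarnak theorem to
control the zeros of his polynomial. In our setting one copy suffices,
and the zeros of $F$ do no harm. What appears to be new is this use of
atorality, together with the index inequality of Lemma~\ref{lem:index},
which counts components directly.

\section{Atoral polynomials}\label{sec:atoral}

For $g,f\in\rd$ we write $g\prec f$ if there is a constant $C$ with
$|g|\le C|f|$ everywhere on $\sd$. The following proposition is the only
place where the hypothesis of Theorem~\ref{th:main} is used. Note that
this hypothesis forces $\fa\ne0$.

\begin{proposition}\label{prop:g}
Let $\dim\U(\fa)\le d-2$ and $f=\gcd(\fa)$. There is a nonzero
$g\in\rd$, coprime to $f$, such that $g\prec f$ and $g$ vanishes on
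$\U(\fa)$.
\end{proposition}

We begin with irreducible polynomials. Those satisfying the hypothesis
of the next lemma are the ones called \emph{atoral} in \cite{LSV2}.

\begin{lemma}\label{lem:irreducible}
If $q\in\rd$ is irreducible and $\dim\U(q)\le d-2$, then $h\prec q$ for
some $h\in\rd\setminus(q)$.
\end{lemma}

\begin{proof}
We may take $q$ to be a polynomial not divisible by any variable. If $q$
is constant, let $h=1$. The adjoint $q^*(\bu)=q(\bu^{-1})$ equals
$\overline q$ on $\sd$, so if $q^*\notin(q)$ we let $h=q^*$.

In the remaining case $q^*=\pm\bu^\bm q$ for some $\bm$. Then, with
$c=1$ or $c=i$,
\[
 \varphi(\bt)=c\,e^{i\bm\cdot\bt/2}\,q(e^{it_1},\dots,e^{it_d})
\]
is real-valued on $\RR^d$. It cannot take both signs. Otherwise all
segments parallel and close to a given one would meet its zero set,
which would then have dimension at least $d-1$. So we may assume that
$\varphi\ge0$. As the second derivatives of $\varphi$ are bounded,
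Taylor's formula gives a constant $K>0$ with
\[
 0\le\varphi(\bt)+s\,\partial_j\varphi(\bt)+Ks^2
 \qquad\text{for all $s\in\RR$ and $\bt\in\RR^d$.}
\]
Hence $(\partial_j\varphi)^2\le4K\varphi$. By the product rule,
$|\partial q/\partial u_j|\le|\partial_j\varphi|+|m_j|\varphi/2$ at
corresponding points, and therefore $h=(\partial q/\partial u_j)^2\prec q$.
Choose $j$ with $\partial q/\partial u_j\ne0$. This derivative has
smaller degree than the prime $q$, so $h\notin(q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:g}]
If $f$ is a unit, any nonzero $g\in\fa$ will do. Otherwise write
$\fa=f\fc$ and $f=q_1\cdots q_r$ with the $q_i$ irreducible. The ideal
$\fd_i=\{h:h\prec q_i\}$ contains $q_i$, and by the lemma it contains an
element outside $(q_i)$. Thus each of $\fc,\fd_1,\dots,\fd_r$ has
greatest common divisor $1$, and their product lies in none of the prime
ideals $(q_i)$. By prime avoidance, the product contains an element $g$
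outside all the $(q_i)$. Then $g\prec f$ and $g\in\fc$, so $g$ vanishes
on $\U(f)\cup\U(\fc)=\U(\fa)$.
\end{proof}

\section{The auxiliary polynomial}\label{sec:aux}

The polynomial $f^k$ lies in $(f,g)^k$, but its Mahler measure is
$k\,\m(f)$. A second generator lets us do far better.

\begin{proposition}\label{prop:F}
Let $d\ge2$, and let $f,g\in\rd$ be nonzero and coprime. For each
$k\ge2$ there are a nonzero $F\in\rd$ and a nonzero integer $N$ such that
\[
 NF\in(f,g)^k\qquad\text{and}\qquad\m(F)=O(\log k).
\]
Here and in the proof, implied constants depend only on $d$, $f$, and
$g$.
\end{proposition}

\begin{proof}
Multiplying by monomials, we may assume that $f$ and $g$ are coprime
elements of $\ZZ[u_1,\dots,u_d]$. Make a linear change of variables in
$\mathrm{GL}_d(\ZZ)$, to variables $x_1,\dots,x_d$ in which $f$ contains
a term $a x_1^{\deg f}$ with $a\ne0$; here $\deg$ is the total degree.
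By Gauss's lemma, $f$ and $g$ are coprime in $\QQ(x_2,\dots,x_d)[x_1]$,
so $(f,g)$ contains a nonzero $B\in\ZZ[x_2,\dots,x_d]$. After a further
linear change of $x_2,\dots,x_d$, we may assume that $B$ contains a term
$b x_2^{\deg B}$ with $b\ne0$.

Consider the $2^{D^d}$ polynomials $p(u_1,\dots,u_d)$ with coefficients
$0$ or $1$ and degree less than $D$ in each variable. Written in the
$x_i$, each $p$ has total degree less than $dD$ and coefficients of
$\ell^1$-norm $e^{O(D)}$. Divide $p$ by $f^k$ with respect to $x_1$,
using $dD$ steps of long division. In each step we multiply by $a^k$
and, if the $x_1$-degree is at least $k\deg f$, cancel the highest power
of $x_1$ by subtracting a multiple of $f^k$. A step does not increase
the total degree, and it multiplies the norm by at most $e^{O(k)}$. Then
divide the result by $B^k$ with respect to $x_2$ in the same way; this
does not increase the $x_1$-degree. With $N=(ab)^{kdD}$ we obtain
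\[
 Np\equiv\rho(p)\pmod{(f,g)^k},
\]
where $\rho(p)$ has integer coefficients of size at most $e^{O(kD)}$,
total degree less than $dD$, and degree $O(k)$ in both $x_1$ and $x_2$.

Only $O(k^2D^{d-2})$ monomials can occur in these remainders, so there
are at most $e^{O(k^3D^{d-1})}$ of them. This is less than $2^{D^d}$
when $D$ is a sufficiently large constant times $k^3$. Hence
$\rho(p)=\rho(p')$ for some $p\ne p'$. The difference $F=p-p'$ satisfies
$NF\in(f,g)^k$, and $|F|\le D^d$ on $\sd$. Thus
$\m(F)\le d\log D=O(\log k)$.
\end{proof}

\section{Examples}\label{sec:examples}

Three polynomials discussed in \cite{LSV2} show how the construction
works and where it stops.

\begin{example}
For $f=2-u-v$ we have $|u-1|^2\le2\operatorname{Re}f$ on $\mathbb S^2$,
so we can take $g=(u-1)^2$. Since $\m(g)=0$, the choice $F=g^k$ and
$N=1$ already satisfies Proposition~\ref{prop:F}.
\end{example}

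\begin{example}
For $f=2+u+v+w$ the unitary variety is a curve in $\mathbb S^3$, and we
can take $g=f^*$. Nothing about the shape of the curve or its torsion
points will be needed.
\end{example}

\begin{example}
For $f=3-u-u^{-1}-v-v^{-1}$ the unitary variety is a curve in
$\mathbb S^2$. Any $g\prec f$ shares infinitely many zeros with $f$, and
so is not coprime to it. Like the homoclinic method, ours does not apply
here.
\end{example}

\section{Proof of the main theorem}\label{sec:main}

Fix $\fa$ as in Theorem~\ref{th:main}, and put $f=\gcd(\fa)$. Choose $g$
by Proposition~\ref{prop:g} and let $J=(f,g)$. Fix $k\ge2$, choose $F$
and $N$ by Proposition~\ref{prop:F}, and let $\fb=(N)+J^k$. Since
$g\prec f$ and $NF\in J^k$, we have
\begin{equation}\label{eq:dominated}
 F\prec f^k,\qquad\text{and in particular}\qquad\U(f)\subset\U(F).
\end{equation}

Given $\G$, let $A=\ZZ[\zd/\G]$, regarded as a quotient of $\rd$, and let
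\[
 \OG=\{\bo\in\sd:\bo^\bm=1\text{ for all }\bm\in\G\}
\]
be the character group of $\zd/\G$. Evaluation identifies $A\otimes\CC$
with the algebra of complex functions on $\OG$. The dual group of
$\FG(\alpha_\fa)$ is $A/\fa A$, so \emph{$\PG(\fa)$ is the order of the
torsion subgroup of $A/\fa A$}. The same holds for $\fb$. Since
$N\in\fb$, the group $A/\fb A$ is finite, of order $\PG(\fb)$.

\begin{lemma}\label{lem:index}
For every $\G$,
\[
 \prod_{\bo\in\OG\setminus\U(F)}\Bigl|\frac{f(\bo)^k}{F(\bo)}\Bigr|
 \le\PG(\fb)\,\PG(\fa)^k .
\]
\end{lemma}

\begin{proof}
Let $S=\OG\setminus\U(F)$ and $L=FA$. Then $L$ is a lattice, and
$L\otimes\CC$ is the space of functions supported on $S$. If $h\in\rd$
has no zeros on $S$, then taking the determinant of multiplication by
$h$ gives $[L:hL]=\prod_{\bo\in S}|h(\bo)|$. By \eqref{eq:dominated}
this applies to $f^k$ as well as to $F$. From the chain
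$f^kL\subset J^kL\subset J^kL+FL\subset L$ we therefore get
\[
 \prod_{\bo\in S}\Bigl|\frac{f(\bo)^k}{F(\bo)}\Bigr|
 =\frac{[L:f^kL]}{[L:FL]}
 \le[J^kL+FL:J^kL]\cdot[J^kL:f^kL].
\]
The first index on the right is the order of a cyclic $A$-module
annihilated by $J^k$ and by $N$. So it is at most $\PG(\fb)$.

For the second, observe that $(A/\fa A)\otimes\CC$ is the algebra of
functions on $\OG\cap\U(\fa)$, where $g$ vanishes. Hence the image of
$gA$ in $A/\fa A$ is a torsion group, of order at most $\PG(\fa)$.
Projecting further to $A/fA$ gives
\[
 |JA/fA|\le\PG(\fa).
\]
Now put $L_j=f^{k-j}J^jL$, so that $L_0=f^kL$ and $L_k=J^kL$. For
$0\le j<k$ we have $L_{j+1}=L_j+f^{k-j-1}g^{j+1}L$. Multiplication by
$f^{k-j-1}g^jF$ maps $fA$ into $L_j$ and maps $gA$ onto
$f^{k-j-1}g^{j+1}L$, so it induces a surjection $JA/fA\to L_{j+1}/L_j$.
Thus $[J^kL:f^kL]\le\PG(\fa)^k$.
\end{proof}

A sequence of finite sets $E_n\subset\sd$ is \emph{equidistributed} if
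the uniform probability measures on the $E_n$ converge weakly to
$\lambda$. This holds for $E_n=\Omega_{\G_n}$ whenever
$\<\G_n\>\to\infty$, because $\bo^\bm$ has average zero over $\OG$ when
$\bm\notin\G$.

\begin{lemma}\label{lem:average}
Let $(E_n)$ be equidistributed, and let $p\prec q$ be nonzero elements
of $\rd$. Then
\[
 \liminf_{n\to\infty}\frac1{|E_n|}\sum_{\bo\in E_n\setminus\U(p)}
 \log\Bigl|\frac{q(\bo)}{p(\bo)}\Bigr|\ge\m(q)-\m(p).
\]
\end{lemma}

\begin{proof}
For $T>0$, let $\psi_T=\min\{\log|q/p|,T\}$ off $\U(p)$ and $\psi_T=0$
on $\U(p)$. This function is bounded, since $p\prec q$, and it is
continuous outside the closed null set $\U(p)$. So its averages over
$E_n$ tend to $\int\psi_T\,d\lambda$, which is therefore a lower bound
for the left side. Let $T\to\infty$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The ideal $\fb$ contains the coprime elements $f^k$ and $g^k$. By
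\eqref{eq:entropy} and \eqref{eq:upper}, $\log\PG(\fb)=o(|\zd/\G|)$ as
$\<\G\>\to\infty$, with $k$ fixed. Take logarithms in
Lemma~\ref{lem:index}, divide by $k|\OG|=k|\zd/\G|$, and apply
Lemma~\ref{lem:average} to $F\prec f^k$. This gives
\[
 \liminf_{\<\G\>\to\infty}\frac{1}{|\zd/\G|}\log\PG(\fa)
 \ge\m(f)-\frac{\m(F)}{k}=\m(f)-O\Bigl(\frac{\log k}{k}\Bigr).
\]
The left side does not depend on $k$, so it is at least
$\m(f)=\h(\alpha_\fa)$. Together with \eqref{eq:upper}, this proves the
theorem.
\end{proof}

\begin{remark}\label{rem:upper}
For completeness we recall why \eqref{eq:upper} holds. Let
$h_1,\dots,h_r$ generate the nonzero ideal $\fa$, and let
$\delta=1/(2\max\|h_i\|_1)$. Suppose that every coordinate of
$x\in\FG(\alpha_\fa)$ is within $\delta$ of $0$, and lift $x$ to
$v\in[-\delta,\delta]^{\zd}$. Each $h_i$ takes $v$ to an array of
integers of size at most $1/2$, hence to zero. So the path $tv \bmod 1$,
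$0\le t\le1$, joins $0$ to $x$ within $\FG(\alpha_\fa)$. Representatives
of distinct components are therefore $\delta$-separated on any set $Q$
that meets every coset of $\G$. Let $Q$ consist of the integer points in
the closed Voronoi cell of $\G$. This cell is convex, has volume
$|\zd/\G|$, and contains a ball of radius $\<\G\>/2$. Thus the sets $Q$
are F{\o}lner as $\<\G\>\to\infty$, with $|Q|/|\zd/\G|\to1$, and
\eqref{eq:upper} follows from the definition of topological entropy.
\end{remark}

\section{Diophantine consequences}\label{sec:diophantine}

The same auxiliary polynomial also controls averages of $\log|f|$ over
roots of unity.

\begin{theorem}\label{th:galois}
Let $d\ge2$, and let $f\in\rd$ satisfy $\dim\U(f)\le d-2$. If $(E_n)$ is
an equidistributed sequence of finite sets of torsion points, each
stable under $\operatorname{Gal}(\overline\QQ/\QQ)$, then
\[
 \frac1{|E_n|}\sum_{\bo\in E_n\setminus\U(f)}\log|f(\bo)|
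 \longrightarrow\m(f).
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:average} with $p=f$ and $q=1$ shows that the upper limit
is at most $\m(f)$. For the lower limit, take $k$ and $F$ as in
Section~\ref{sec:main}, with $\fa=(f)$. Split $E_n\setminus\U(f)$ into
the set $S$ where $F\ne0$ and the set $S'$ where $F=0$. Both are Galois
stable, so $\prod_{S}F(\bo)$ and $\prod_{S'}f(\bo)$ are nonzero rational
integers. Consequently
\[
 k\sum_{\bo\in S\cup S'}\log|f(\bo)|
 \ge\sum_{\bo\in S}\log\Bigl|\frac{f(\bo)^k}{F(\bo)}\Bigr|.
\]
By Lemma~\ref{lem:average} the lower limit is at least $\m(f)-\m(F)/k$,
and we let $k\to\infty$.
\end{proof}

With $E_n=\Omega_{\G_n}$, this is the convergence of Riemann sums from
which the diophantine estimates of \cite[\S7]{LSV2} are derived. With
$E_n$ a single Galois orbit, it is the qualitative form of the main
theorem of \cite{DH} for atoral polynomials with integer coefficients.
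Dimitrov and Habegger prove more: they obtain a power-saving error term,
and they allow algebraic coefficients and a somewhat weaker hypothesis
on $\U(f)$.

\end{document}
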